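# Tight Bounds for Influence Maximization in General Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Influence maximization takes nearly linear time in the independent cascade (IC) model. We determine its worst-case complexity, up to logarithmic factors, in general submodular diffusion models. For every such model with monotone samples, we compute a $(1-1/e-\epsilon)$-approximation from $\widetilde O(n/\epsilon^3)$ black-box simulations. This bound does not depend on the budget $k$, the number of steps $\tau$, or the variance of the model, whereas the best previous bound can be as large as $n^2k$. For submodular threshold models with $n$ nodes and $m\ge n$ edges, the running time is $\widetilde O(nm/\epsilon^3)$. We prove a matching $\Omega(nm)$ lower bound on the number of operations on the activation functions. It holds for every constant approximation factor, already with one seed, five steps and decreasing cascades. Finally, for concave threshold models and constant $\tau$, we give a nearly linear time algorithm for every budget, although these models generally have no live-edge representation.

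## 1 Introduction

A product, a rumor or an infection spreads through a network from a few initially active nodes. Influence maximization asks for $k$ such nodes, called seeds, that activate as many nodes as possible in expectation. Kempe, Kleinberg and Tardos (2003) formulated the problem and introduced the general threshold model, in which each node responds to its active neighbors through its own activation function. Mossel and Roch (2010) proved that submodular activation functions give a submodular influence. A $(1-1/e-\epsilon)$-approximation can therefore be found in polynomial time.

Fast algorithms are known for a much narrower class. In the IC model, and more generally in triggering models, diffusion is reachability in a random graph of live edges. One backward search then finds all seeds that would activate a given target. This is the reverse influence sampling of Borgs et al. (2014), which Seddighin (2026) and Zhang (2026) recently brought to nearly linear time for every budget.

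A general model has no live edges to search. The best algorithms, by Sadeh, Cohen and Kaplan (2020) and by Spaeh, Haris, Ene and Nguyen (2026), simulate each candidate seed separately. The number of simulations per candidate grows with the budget and with the variance. Chen, Teng and Zhang (2020) asked whether general threshold models admit efficient algorithms like those for triggering models.

We give a tight answer. The seeds that tip a random outcome can be found in any submodular model by forward simulations of *groups* of candidates, and polylogarithmically many simulations per node suffice. In the worst case, no algorithm is substantially faster than this, even if it can inspect the individual activation functions.

### 1.1 Our contributions

- **Nearly linear number of simulations.** We obtain a $(1-1/e-\epsilon)$-approximation from $\widetilde O(n/\epsilon^3)$ simulations in any submodular model with monotone samples (Theorem 3.4). The randomness in the model may be arbitrarily correlated.
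- **A matching lower bound.** Submodular threshold models require $\Omega(nm/k)$ operations for any constant approximation factor. If seeds must come from a given eligible set, they require $\Omega(nm)$ operations for all $k$ up to a constant fraction of $n$ (Theorem 4.1). Thus the nearly linear algorithms for IC cannot extend even to decreasing cascades.
- **Nearly linear time beyond live edges.** Suppose each activation function is a concave function of a weighted sum. Then we achieve time $(n+m)(\tau\log n/\epsilon)^{O(\tau)}$ for every budget (Theorem 3.5).

The upper and lower bounds match for polylogarithmic $k$, and for essentially all $k$ when there is an eligible set. For large $k$ with every node eligible, a gap of a factor $k$ remains.

### 1.2 Related Work

**General stochastic models.** Sadeh et al. (2020) bound the variance of the spread in terms of $\tau$ and run Greedy on median-of-means estimates. Spaeh et al. (2026) save nearly a factor $k$ by using a low-adaptivity algorithm. We work with their black-box access to samples. Chen (2026) represents threshold models by triggering sets with signed weights and raises the algorithmic use of this representation as an open direction.

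**Independent cascades.** The algorithm of Borgs et al. (2014) takes time $\widetilde O_\epsilon(k(n+m))$. Seddighin (2026) and Zhang (2026) remove the factor $k$. Zhang reserves a few seeds for random nodes, drawn according to in-degree, and stops each backward search at the first reserved seed. We use this idea and its cost analysis in Theorem 3.5.

**Techniques.** Our optimization template combines continuous greedy (Calinescu et al., 2011) with multiplicative weights (Freund and Schapire, 1997). Streeter and Golovin (2008) earlier used regret bounds to drive greedy choices. Binary splitting is classical in group testing (Du and Hwang, 2000). Our lists are inspired by min-hash reachability sketches (Cohen, 1997). The activation functions in our lower bound adapt the matroids of Balcan and Harvey (2018).

## 2 Preliminaries

Throughout, $n\ge3$, $1\le\tau\le n$ and $0<\epsilon,\delta\le1/10$. We set $\ell=\lceil C\ln(n/(\epsilon\delta))\rceil$ for a large absolute constant $C$, and $\widetilde O$ hides powers of $\ell$. Real arithmetic, exponentials and uniform random numbers have unit cost. We write $F(B\mid R)=F(B\cup R)-F(R)$.

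### 2.1 Influence maximization in stochastic diffusion models

Let $V$ be a set of $n$ nodes. A seed set $S$ gives rise to random active sets $S=A_0(S)\subseteq A_1(S)\subseteq\cdots$. Its **influence** is $I(S)=\mathbb E|A_\tau(S)|$, and $\tau=n$ is unrestricted diffusion. We assume that $I$ is submodular.

Seeds come from an **eligible set** $U\subseteq V$ with $|U|\ge k$. Unless stated otherwise, $U=V$. We let $\mathrm{OPT}=\max\{I(S):S\subseteq U,\ |S|\le k\}$. Since seeds are active, $k\le\mathrm{OPT}\le n$.

**Samples.** A sample is a random monotone function $\widehat f:2^V\to[0,n]$ with $\mathbb E\widehat f(S)=I(S)$ for all $S$. It need not be submodular. An algorithm may draw independent samples and evaluate them on sets of its choice. Each evaluation counts as one **simulation**. In any threshold or live-edge model, fixing the randomness and setting $\widehat f(S)=|A_\tau(S)|$ gives a sample.

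### 2.2 Threshold models

A **submodular threshold model** lives on a directed graph with $m$ edges. Each node $v$ has a monotone submodular function $f_v$ of its in-neighbors, with values in $[0,1]$ and $f_v(\emptyset)=0$. It draws an independent uniform threshold $\theta_v\in(0,1]$, and it is active at step $t$ if it is a seed or $f_v(A_{t-1})\ge\theta_v$.

The influence is submodular for $\tau=n$ by Mossel and Roch (2010), and Sadeh et al. (2020) note that this extends to all $\tau$. Since we rely on the extension, we prove it in Lemma A.2.

**Access to the model.** The graph is given explicitly. Each node $v$ has an oracle that stores a set $Q$ of in-neighbors, initially empty. An **operation** inserts or deletes one element and returns $f_v(Q)$. One simulation takes at most $2m$ operations and $O(n+m)$ time.

**Decreasing cascades.** These are the models in which $f_v(u\mid Q)/(1-f_v(Q))$ is nonincreasing in $Q$ wherever it is defined (Kempe et al., 2005). IC is the case in which this ratio does not depend on $Q\not\ni u$.

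**Concave threshold models.** Here $f_v(Q)=\varphi_v(\sum_{u\in Q}a_{uv})$, where $a_{uv}\ge0$ and $\varphi_v:[0,\infty)\to[0,1]$ is concave and nondecreasing with $\varphi_v(0)=0$. We assume that the weights are given and that the $\varphi_v$ are piecewise linear, with $O(n+m)$ given breakpoints in total. This class contains all concave functions of the number of active neighbors. It also contains linear thresholds whose weights sum to more than one, the model on which Spaeh et al. (2026) test their general algorithm.

## 3 Our algorithms

This section presents the algorithms and their guarantees. The proofs are in the appendix.

### 3.1 Algorithmic template

Let $F:2^U\to[0,n]$ be monotone and submodular, and let $F^*=\max_{|S|\le k}F(S)>0$.

**Definition 3.1.** A *Boolean sample* of $F$ is a random monotone function $\chi:2^U\to\{0,1\}$ with $\mathbb E\chi(S)=F(S)/n$ for all $S$. Its set of *pivots* over $R$ is
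$$P(\chi,R)=\{v\in U:\ \chi(R)=0,\ \chi(R\cup\{v\})=1\}.$$

A node $v$ is a pivot with probability $F(v\mid R)/n$, so pivots can take the place of reverse reachable sets. They do not define a coverage problem, because enlarging $R$ can create new pivots. Our template therefore uses each Boolean sample once and then takes a very small fractional step.

> **Algorithm 1: PivotGreedy$(F,k,T)$**
>
> 1. Set $h=k/T$, $\gamma=1-e^{-h}$ and $w_t=(1-\gamma/k)^{T-t}$. Set $x(v)=c(v)=0$ for all $v\in U$.
> 2. For $t=1,\dots,T$:
>    - Draw $v_t$ from the distribution $p_t(v)\propto\exp(\epsilon c(v))$.
>    - Draw a set $R_t$ containing each $v$ independently with probability $1-e^{-x(v)}$.
>    - Draw a fresh Boolean sample $\chi_t$ and find $P_t=P(\chi_t,R_t)$.
>    - Add $w_t$ to $c(v)$ for each $v\in P_t$, and add $h$ to $x(v_t)$.
> 3. Return the set $S$ formed by $k$ independent uniform draws from $v_1,\dots,v_T$.

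**Theorem 3.2.** *If $T\ge nk\ell/(\epsilon^2F^*)$, then*
$$\mathbb E F(S)\ge(1-1/e-3\epsilon)F^*\qquad\text{and}\qquad\sum_{t=1}^T\mathbb E|P_t|=O(TF^*/k).$$

One regret inequality gives both conclusions. It says that no node is a pivot much more often than the algorithm makes progress. Applied to the optimal seeds, it gives the approximation ratio. Applied to all nodes, it bounds the total number of pivots, which is $O(n\ell/\epsilon^2)$ for the smallest admissible $T$.

### 3.2 Our algorithm for general stochastic diffusion models

Given a sample $\widehat f$, draw $y$ uniformly from $(0,n]$. Then $\chi(S)=\mathbf 1[\widehat f(S)\ge y]$ is a Boolean sample of $I$.

Testing each node for being a pivot would take $n$ simulations. We instead test a whole block $B$ by evaluating $\chi(R\cup B)$, and split the block only if the answer is 1. A block can test positive without containing a pivot, since several nodes may be needed together. Submodularity of the *expectation* shows that such blocks are affordable on average.

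**Lemma 3.3.** *For every fixed $R$, the set $P(\chi,R)$ can be found exactly with $O(1+\log n\cdot\mathbb E|P(\chi,R)|)$ evaluations of $\chi$ in expectation.*

Combining the lemma with the template gives our first main result.

**Theorem 3.4.** *For every submodular diffusion model with monotone samples, and every $k$, $\tau$ and $U$, a $(1-1/e-\epsilon)$-approximate seed set can be found with probability $1-\delta$ using $O(n\ell^4/\epsilon^3)$ simulations and $O(n)$ further time per simulation. For submodular threshold models, this is $\widetilde O(nm/\epsilon^3)$ operations and $\widetilde O(n(n+m)/\epsilon^3)$ time.*

**Comparison with prior work.** Spaeh et al. (2026) use $\widetilde O(\epsilon^{-4}k^2W/\mathrm{OPT}^2)$ samples, where $W$ bounds the variance of a marginal gain, and evaluate each sample on up to $n$ sets. Fix $\epsilon$. With the general bound $W\le n\cdot\mathrm{OPT}$, this is $\widetilde O(n^2k^2/\mathrm{OPT})$ simulations, which can reach $\widetilde O(n^2k)$. Even when $W=O(\tau\,\mathrm{OPT}^2)$, it is $\widetilde O(nk^2\tau)$. Our bound is $\widetilde O(n)$ in all cases. Their algorithm does not require monotone samples, and it draws fewer distinct samples when $W$ is small.

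### 3.3 Our algorithm for concave threshold models

To go below $nm$, we must find pivots without running full simulations.

**Quota models.** We first approximate a concave threshold model by a *quota model*. Each node draws a few random subsets of its in-neighbors, called buckets. It becomes active when a random quota of its buckets contain an active node. The influence of this model is still exactly submodular.

**A tree of lists.** Consider the question "which node of this ordered list is the first one that is active at step $t$?" We reduce it to polylogarithmically many questions of the same form about step $t-1$. The lists can be built before the candidate seed is known. Starting from a random target, we obtain a tree of lists of depth $\tau$. Whether a candidate is a pivot can then be decided from its positions in these lists. Cutting each list at the first reserved seed, as in Zhang (2026), makes the total cost independent of $k$.

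**Theorem 3.5.** *For every concave threshold model and every $k$, a $(1-1/e-\epsilon)$-approximate seed set can be found with probability $1-\delta$ in time $(n+m)(\tau\ell/\epsilon)^{O(\tau)}$.*

For fixed $\epsilon$ and $\delta$, this is nearly linear when $\tau$ is constant, and it is $(n+m)n^{o(1)}$ when $\tau=o(\log n/\log\log n)$.

## 4 Our lower bound

**Theorem 4.1.** *For every $\rho\ge2$ there is $\Lambda=\rho^{O(1)}$ with the following property. Let $\tau\ge5$, $k\le n/\Lambda$ and $m\ge\Lambda n\ln n$. Consider a randomized algorithm that, on every decreasing cascade model with $n$ nodes and at most $m$ edges, returns at most $k$ seeds of influence at least $\mathrm{OPT}/\rho$ with probability at least $1/2$.*

*(a) If all nodes are eligible and $m\le n^2/(12k)$, the algorithm needs $nm/(\Lambda k)$ operations.*

*(b) If the eligible set is part of the input and $m\le n^2/12$, the algorithm needs $nm/\Lambda$ operations.*

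*If the algorithm may instead query any value $f_v(Q)$ at unit cost, it needs $n^2/(\Lambda k)$ queries in case (a) and $n^2/\Lambda$ queries in case (b).*

For constant $\rho$ and $k=1$, the bound is $\Omega(nm)$. A simulation takes at most $2m$ operations, so $\Omega(n)$ simulations are also necessary. Both bounds of Theorem 3.4 are thus optimal up to logarithmic factors for fixed $\epsilon$. Even an $n^{o(1)}$ approximation factor requires $n^{2-o(1)}$ queries on graphs with $n^{1+o(1)}$ edges. In contrast, $2m$ operations reveal an IC model completely, after which nearly linear time suffices.

**The construction.** Each of $\Theta(n)$ candidates activates a public codeword of $\Theta(m/n)$ nodes. The next layer translates it into a secret codeword of $\Theta(n)$ nodes, and the layer after that decides whether a large cascade follows. The deciding nodes reveal nothing about a candidate until they are shown a constant fraction of its secret codeword. Each secret symbol costs $\Omega(m/n)$ operations to learn. Every candidate therefore costs $\Omega(m)$ operations to examine.

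## 5 Conclusion

For fixed $\epsilon$, the worst-case cost of influence maximization is $\widetilde\Theta(n)$ simulations in general submodular models and $\widetilde\Theta(nm)$ operations in submodular threshold models. Concave threshold models with few steps can be solved in nearly linear time. Two questions remain open. Is time $\widetilde O(nm/k)$ achievable when every node is eligible? Can the exponential dependence on $\tau$ in Theorem 3.5 be removed?

## References

- M.-F. Balcan, N. Harvey. Submodular functions: learnability, structure, and optimization. *SIAM J. Comput.*, 2018.
- C. Borgs, M. Brautbar, J. Chayes, B. Lucier. Maximizing social influence in nearly optimal time. *SODA*, 2014. Revised version: arXiv:1212.0884.
- G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.*, 2011.
- W. Chen. The local-to-global AD-k conjecture is resolved. arXiv:2609.16663, 2026.
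- W. Chen, S.-H. Teng, H. Zhang. On the equivalence between high-order network-influence frameworks: general-threshold, hypergraph-triggering, and logic-triggering models. arXiv:2012.00355, 2020.
- E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *JCSS*, 1997.
- D.-Z. Du, F. Hwang. *Combinatorial Group Testing and Its Applications*. World Scientific, 2000.
- Y. Freund, R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *JCSS*, 1997.
- D. Kempe, J. Kleinberg, É. Tardos. Maximizing the spread of influence through a social network. *KDD*, 2003.
- D. Kempe, J. Kleinberg, É. Tardos. Influential nodes in a diffusion model for social networks. *ICALP*, 2005.
- E. Mossel, S. Roch. Submodularity of influence in social networks: from local to global. *SIAM J. Comput.*, 2010.
- G. Sadeh, E. Cohen, H. Kaplan. Sample complexity bounds for influence maximization. *ITCS*, 2020.
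- S. Seddighin. Maximizing social influence in almost linear time. arXiv:2609.36236, 2026.
- F. Spaeh, T. Haris, A. Ene, H. L. Nguyen. Efficient algorithms for influence maximization in general models and observed cascades. arXiv:2606.22241, 2026.
- M. Streeter, D. Golovin. An online algorithm for maximizing submodular functions. *NeurIPS*, 2008.
- Z. Zhang. Budget-independent influence maximization in nearly linear time. arXiv:2609.23604, 2026.

## Outline of the appendix

- Appendix A collects concentration bounds and facts about threshold models.
- Appendix B analyzes the template and amplifies its success probability.
- Appendix C proves the results for general models.
- Appendix D proves the result for concave threshold models.
- Appendix E proves the lower bound.

## A Concentration bounds and basic facts

Let $Z$ be a sum of independent Bernoulli variables, with mean $\mu$. By the Chernoff bound, each of the events $Z\ge\mu+a$ and $Z\le\mu-a$ has probability at most $\exp(-a^2/(2\mu+a))$. In particular,
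$$\Pr[Z\ge2\nu]\le e^{-\nu/3}\quad\text{for }\nu\ge\mu,\tag{1}$$
$$\Pr\big[|Z-\mu|\ge\epsilon\mu+3\ell/\epsilon\big]\le2e^{-\ell}.\tag{2}$$

**Lemma A.1.** *Suppose each node $v$ independently draws a monotone Boolean activation rule, which fires on $Q$ with probability $f_v(Q)$, where $f_v(\emptyset)=0$. For each seed set, the active sets have the same law as in the threshold model with functions $f_v$.*

*Proof.* Put $A_{-1}=\emptyset$. In both models, the probability of a trajectory is a product over the non-seeds. A node first active at step $t$ contributes $f_v(A_{t-1})-f_v(A_{t-2})$. A node outside $A_\tau$ contributes $1-f_v(A_{\tau-1})$. ∎

**Lemma A.2.** *In a submodular threshold model, the $\tau$-step influence is submodular for every $\tau$.*

*Proof.* We begin with a closure property. Let $H$ be monotone submodular, fix an element $u$, and for $W\not\ni u$ write $H_0(W)=H(W)$ and $H_1(W)=H(W\cup\{u\})$. Let $p$ be monotone submodular with values in $[0,1]$. Then $(1-p)H_0+pH_1$ is monotone submodular. Indeed, the marginal gain of $a$ over $W$ is
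$$\big[(1-p(W))H_0(a\mid W)+p(W)H_1(a\mid W)\big]+p(a\mid W)\,H(u\mid W\cup\{a\}).$$
Both terms are nonnegative and nonincreasing in $W$. For the first term, this uses $H_1(a\mid W)\le H_0(a\mid W)$.

Now give each node a start time $s_u\in\{0,\dots,\tau+1\}$. Put $A_t=\emptyset$ for $t<0$, and otherwise
$$A_t=\{u:\ s_u\le t\ \text{ or }\ \theta_u\le f_u(A_{t-1})\}.$$
Let $\Phi(s)=\mathbb E|A_\tau|$. For $X\subseteq\{u:s_u\ge1\}$, let $A'_t$ be the process with start times $s-\mathbf 1_X$ and the same thresholds. By induction, $A_t\subseteq A'_t\subseteq A_{t+1}$. Hence $J_t=A'_{t-1}\setminus A_{t-1}$ is a subset of the layer $L_t=A_t\setminus A_{t-1}$, and $J_0=\emptyset$.

Condition on $A_0,\dots,A_{\tau+1}$. The thresholds remain independent. For $u\in L_t$, the threshold is uniform on $(f_u(A_{t-2}),b_u]$, where $b_u=f_u(A_{t-1})$ if $s_u>t$ and $b_u=1$ otherwise. For $t\ge1$, this node lies in $J_t$ exactly when
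$$(u\in X\text{ and }s_u=t)\quad\text{or}\quad\theta_u\le f_u(A_{t-2}\cup J_{t-1}).$$
Given $J_0,\dots,J_{t-1}$, the nodes of $L_t$ therefore join $J_t$ independently, with probabilities
$$\min\Big\{1,\ \mathbf 1[u\in X,\,s_u=t]+\frac{f_u(J_{t-1}\mid A_{t-2})}{b_u-f_u(A_{t-2})}\Big\}.$$
These are monotone submodular functions of the disjoint union of $X$ and $J_{t-1}$.

Start from $|J_{\tau+1}|=|A'_\tau|-|A_\tau|$ and average out one node at a time, from the last layer to the first. The closure property shows that the result is submodular in $X$. Removing the conditioning, $\Phi(s-\mathbf 1_X)$ is submodular in $X$. So for $a\ne b$,
$$\Phi(s-\mathbf 1_{\{a,b\}})-\Phi(s-\mathbf 1_{\{a\}})-\Phi(s-\mathbf 1_{\{b\}})+\Phi(s)\le0.$$
Given $S$ with $a,b\notin S$, take start time $0$ on $S$ and $\tau+1$ outside $S\cup\{a,b\}$. Summing over $s_a,s_b\in\{1,\dots,\tau+1\}$ gives $I(a\mid S\cup\{b\})\le I(a\mid S)$. ∎

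**Lemma A.3.** *Let $I$ and $I'$ be the $\tau$-step influences of submodular threshold models with functions $f_v$ and $f'_v$. If $f'_v\ge\alpha f_v$ for all $v$, where $0<\alpha\le1$, then $I'\ge\alpha^\tau I$.*

*Proof.* For fixed thresholds, the active sets grow with the activation functions. So we may assume $f'_v=\alpha f_v$. By Lemma A.1, this is the original model with each non-seed independently blocked with probability $1-\alpha$.

We induct on $\tau$, the case $\tau=0$ being trivial. Condition on $N=\{u\notin S:\theta_u\le f_u(S)\}$. Define a residual model on $V\setminus S$ in which nodes of $N$ have activation function zero and every other node has $Q\mapsto f_u(Q\mid S)/(1-f_u(S))$. Let $\Psi$ be its $(\tau-1)$-step influence.

The original process has conditional expected size $|S|+\Psi(N)$. Let $N'$ be the unblocked part of $N$. By induction, the blocked process has conditional expected size at least $|S|+\alpha^{\tau-1}\mathbb E\Psi(N')$. Finally, $\Psi$ is submodular by Lemma A.2. Summing marginal gains along a fixed order of $N$ gives $\mathbb E\Psi(N')\ge\alpha\Psi(N)$. ∎

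## B Analysis of the template

**Proof of Theorem 3.2.** The assumption on $T$ gives $h\le\epsilon^2F^*/(n\ell)\le\epsilon^2$. Let $R(x)$ contain each $v$ independently with probability $1-e^{-x(v)}$. Write $x_t$ and $c_t$ for the vectors after step $t$, and let $F_t=\mathbb E F(R(x_t))$.

*Rounding.* Fix $v_1,\dots,v_T$. The expected value of $F$ on $j$ uniform draws from this sequence is concave in $j$, by submodularity. A Poisson number of draws with mean $k$ produces exactly the distribution of $R(x_T)$. Jensen's inequality gives
$$F_T\le\mathbb E F(S)\le F^*.$$

*Regret.* Step $t$ multiplies $\sum_v\exp(\epsilon c(v))$ by
$$1+p_t(P_t)(e^{\epsilon w_t}-1)\le\exp\big(\epsilon(1+\epsilon)w_t\,p_t(P_t)\big).$$
So every $u\in U$ satisfies $c_T(u)\le(\ln n)/\epsilon+(1+\epsilon)\sum_tw_t\,p_t(P_t)$.

Given the earlier steps, $v$ lies in $P_t$ with probability $\mathbb E F(v\mid R_t)/n$. Adding $h$ to $x(v)$ raises the expectation of $F(R(x))$ by $\gamma\,\mathbb E F(v\mid R_t)$. Hence $\mathbb E\,p_t(P_t)=(F_t-F_{t-1})/(\gamma n)$. With $\Gamma=\sum_tw_t(F_t-F_{t-1})\le F^*$, we get
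$$\mathbb E\,c_T(u)\le\frac{\ln n}{\epsilon}+\frac{(1+\epsilon)\Gamma}{\gamma n}.\tag{3}$$

*Approximation.* Let $O$ be an optimal set of size $k$, and put $D_t=F^*-F_t$. Submodularity gives $\sum_{u\in O}F(u\mid R)\ge F^*-F(R)$ for every $R$. Thus $\sum_{u\in O}\mathbb E\,c_T(u)\ge\sum_tw_tD_{t-1}/n$. Averaging (3) over $O$ yields
$$\frac\gamma k\sum_tw_tD_{t-1}\le\frac{\gamma n\ln n}{\epsilon}+(1+\epsilon)\Gamma\le\Gamma+2\epsilon F^*.$$
By the choice of the weights,
$$\Gamma-\frac\gamma k\sum_tw_tD_{t-1}=\sum_t(w_{t-1}D_{t-1}-w_tD_t)=w_0D_0-D_T.$$
Therefore $D_T\le(w_0+2\epsilon)F^*$. Since $w_0\le e^{-\gamma/h}\le e^{-1+h/2}\le1/e+\epsilon$, the first claim follows.

*Number of pivots.* For $t\ge1$ we have $w_t\ge(1-1/T)^{T-1}\ge1/e$. Summing (3) over $U$ and using $\gamma\ge h/2$,
$$\sum_t\mathbb E|P_t|\le e\Big(\frac{n\ln n}{\epsilon}+\frac{2F^*}{\gamma}\Big)\le\frac{5eTF^*}{k}.\qquad∎$$

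Next we remove the need to know $\mathrm{OPT}$ and obtain a high-probability guarantee. A *trial with parameter $T$* produces a feasible set $S$, and then the number $Z$ of ones among $T$ fresh Boolean samples of $I$ evaluated at $S$. Let
$$T^*=\frac{nk\ell}{\epsilon^2\,\mathrm{OPT}}\le\frac{n\ell}{\epsilon^2}.$$

**Lemma B.1.** *Suppose that for $T\in[T^*,2T^*]$ a trial has expected cost at most a known bound $H$, and satisfies $\mathbb E I(S)\ge(1-1/e-4\epsilon)\mathrm{OPT}$. Then a $(1-1/e-O(\epsilon))$-approximation can be found with probability $1-\delta/2$ at cost $O(H\ell^2/\epsilon)$.*

*Proof.* For each power of two $T\le2n\ell/\epsilon^2$, run $\ell$ batches of $\lceil2/\epsilon\rceil$ trials. Abort a batch when its cost exceeds $4H\lceil2/\epsilon\rceil$. Among the completed trials, return the set with the largest score $(n/T)(Z-3\ell/\epsilon)$. The total cost is as stated.

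One value of $T$ lies in $[T^*,2T^*]$. Since $I(S)\le\mathrm{OPT}$, a trial with this value has $I(S)\ge(1-1/e-5\epsilon)\mathrm{OPT}$ with probability at least $\epsilon$. By Markov's inequality, a batch completes and contains such a trial with probability at least $1-e^{-2}-1/4>1/2$. So some batch does, except with probability $2^{-\ell}$.

There are $O(\ell^2/\epsilon)$ trials. By (2), except with probability $\delta/4$, every score lies between $(1-\epsilon)I(S)-6n\ell/(\epsilon T)$ and $(1+\epsilon)I(S)$. For $T\ge T^*$, the additive term is at most $6\epsilon\,\mathrm{OPT}$. The largest score, and hence the influence of the returned set, is at least $(1-1/e-O(\epsilon))\mathrm{OPT}$. ∎

## C General stochastic diffusion models

**Proof of Lemma 3.3.** Fix a balanced binary tree with leaf set $U$, and identify each vertex of the tree with the block of leaves below it. Call a block $B$ *positive* if $\chi(R)=0$ and $\chi(R\cup B)=1$.

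First evaluate $\chi(R)$. If it is zero, test the root, and recursively test both children of each positive block. By monotonicity, all ancestors of a pivot are positive. So the positive leaves found are exactly the pivots.

The number of evaluations is at most two plus twice the number of positive blocks. By monotonicity of $\chi$ and submodularity of $F$,
$$\Pr[B\text{ is positive}]=\frac{F(B\mid R)}n\le\sum_{v\in B}\frac{F(v\mid R)}n=\mathbb E|P(\chi,R)\cap B|.$$
Each node lies in $O(\log n)$ blocks, so summing over the blocks proves the lemma. ∎

**Proof of Theorem 3.4.** A trial runs Algorithm 1 on $F=I$, with the Boolean samples of Section 3.2 and the search of Lemma 3.3. It then computes $Z$ with $T$ more simulations.

Let $T\in[T^*,2T^*]$. The set $R_t$ is independent of $\chi_t$, so Lemma 3.3 and Theorem 3.2 bound the expected number of simulations by
$$O\big(T+\log n\cdot T\,\mathrm{OPT}/k\big)=O(n\ell^2/\epsilon^2).$$
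Theorem 3.2 also gives the expected influence that Lemma B.1 requires. Apply that lemma and rescale $\epsilon$. Each step makes at least one simulation, and the remaining work is $O(n)$ per step and per simulation. ∎

## D Concave threshold models

### D.1 Reduction to a quota model

Let $\eta=1/\lceil2\tau/\epsilon\rceil$, $\beta=\eta^{-2}$ and $b=\eta^{-3}$.

Suppose the slope of $\varphi_v$ drops by $\sigma_i$ at the breakpoint $z_i$. Then $\varphi_v(x)=\sum_i\sigma_iz_i\min\{1,x/z_i\}$ and $\sum_i\sigma_iz_i\le1$. In the **quota model**, each node $v$ independently draws:

- a scale $z$, equal to $z_i$ with probability $\sigma_iz_i$ and to $\infty$ otherwise;
- buckets $B_{v,1},\dots,B_{v,b}$, where each in-neighbor $u$ joins each bucket independently with probability $1-\exp(-\eta a_{uv}/z)$;
- a quota $q_v$, uniform in $\{1,\dots,\beta\}$.

The node is active at step $t$ if it is a seed or if at least $q_v$ of its buckets meet $A_{t-1}$. Let $\widetilde I$ be the influence of this model, and let $I^+$ be the influence when all quotas are set to 1.

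**Lemma D.1.** *The function $\widetilde I$ is submodular, $(1-\epsilon)I\le\widetilde I\le I$, and $I^+\le\beta^\tau\widetilde I$.*

*Proof.* Fix $v$, $z$ and a set $Q$, and put $x=\sum_{u\in Q}a_{uv}/z$. The number $Y$ of buckets meeting $Q$ is binomial with parameters $b$ and $1-e^{-\eta x}$. The rule of $v$ fires with probability $g(x)=\mathbb E\min\{Y,\beta\}/\beta$.

The expectation of a nondecreasing concave function of a binomial variable is nondecreasing and concave in the success probability. This is because its first two derivatives are positive multiples of expected first and second differences. So $g$ is nondecreasing and concave, with $g(0)=0$.

Since $\mathbb EY\le\beta x$, we have $g(x)\le\min\{1,x\}$. At $x=1$, the mean $\mu$ of $Y$ lies in $[(1-\eta/2)\beta,\beta]$, and so
$$g(1)\ge\frac{\mu-\mathbb E|Y-\mu|}{\beta}\ge\frac{\mu-\sqrt\beta}{\beta}\ge1-2\eta.$$
By concavity, $g(x)\ge(1-2\eta)\min\{1,x\}$.

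Average over $z$ and apply Lemma A.1. The quota model has the law of a submodular threshold model with functions $(1-2\eta)f_v\le\widetilde f_v\le f_v$. With all quotas equal to 1, the activation functions are coverage functions $f^+_v$, and $\widetilde f_v\ge f_v^+/\beta$. Lemmas A.2 and A.3 now give the claims. ∎

It suffices to maximize $\widetilde I$. For the rest of this appendix, $A_t$, $\mathrm{OPT}$ and $T^*$ refer to the quota model.

### D.2 Finding pivots with a tree of lists

Let $\mathrm{vol}(v)$ be one plus the in-degree of $v$, so the total volume is $n+m$. Following Zhang (2026), let $S_0$ consist of $\kappa=\lfloor\epsilon k\rfloor$ independent draws with probabilities proportional to volume.

A realization of the quota model and a uniformly random target $r$ give a Boolean sample $\chi(S)=\mathbf 1[r\in A_\tau(S_0\cup S)]$ of the function $F(S)=\widetilde I(S_0\cup S)$.

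**The lists.** Put $d=\tau\ell$ and $M=b\beta d$. The root list is $(r)$ and has level $\tau$. Every list is cut immediately after its first node in $S_0$, if it has one.

A list $L$ of level $t\ge1$ has *pairs* $(v,j)$ for $v\in L\setminus S_0$ and $1\le j\le b$. They are ordered by the position of $v$ and then by $j$. We draw $d$ independent uniformly random colorings of the pairs, each with $2M$ colors.

Each coloring and color defines a child list of level $t-1$. To form it, concatenate the buckets $B_{v,j}$ of the pairs with that color, in order, listing each bucket in a fixed order of $V$. Keep only the first occurrence of each node, and *label* it with the pair it came from. The tree has $K\le(4Md)^\tau=(\tau\ell/\epsilon)^{O(\tau)}$ lists.

**Decoding.** Given a seed set $X\supseteq S_0$, each list returns a node or nothing. A list of level 0 returns its first node in $X$. A list of higher level collects the labels of the nodes returned by its children. It returns its first node $v$ that either lies in $X$ or has at least $q_v$ distinct collected pairs.

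**Lemma D.2.** *Fix $S_0$ and $X\supseteq S_0$. Except with probability $K(M+n)2^{-d}$, every list of level $t$ returns its first node in $A_t(X)$, or nothing if there is none.*

*Proof.* Consider a list $L$ of level $t\ge1$. Call its pair $(v,j)$ *lit* if $B_{v,j}$ meets $A_{t-1}(X)$. We exclude two bad events.

The first is that one of the first $M$ lit pairs shares its color with an earlier lit pair in all $d$ colorings. The colorings are independent of $L$ and of the diffusion, so this has probability at most $M2^{-d}$.

The second is that some prefix $\Pi$ of $L$ is disjoint from $A_t(X)$ and yet contains at least $\beta d$ nodes with a lit pair. The lists do not depend on the quotas. So fix $\Pi$, and condition on everything except the quotas in $\Pi$. If $\Pi$ is disjoint from $A_t(X)$, the diffusion agrees up to step $t$ with the diffusion in which $\Pi$ is blocked. The latter is determined by the conditioning. Each node of $\Pi$ that has a lit pair in it must have quota greater than 1. This has probability at most $(1-1/\beta)^{\beta d}\le e^{-d}$, and there are at most $n$ prefixes.

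Assume that no bad event occurs at any list, and induct on the level. Level 0 is immediate. Cutting a child does not change its first active node, because $S_0\subseteq X$. So each child supplies the first lit pair of its color class, if there is one. Hence all collected pairs are lit, and the first $M$ lit pairs are all collected.

Since collected pairs are lit, $L$ can only return a node of $A_t(X)$. Let $v$ be the first node of $L$ in $A_t(X)$. If $v\in X$, it is returned. Otherwise $v$ has at least $q_v$ lit pairs. Fewer than $\beta d$ earlier nodes have a lit pair, so the lit pairs of $v$ are among the first $b\beta d=M$. They are all collected, and $v$ is returned. ∎

To find $P(\chi,R)$, we decode $S_0\cup R$, and then $S_0\cup R\cup\{v\}$ for each $v$ that occurs in some list. Adding any other node leaves the decoding unchanged. By Lemma D.2 and a union bound, the result is wrong with probability at most $(n+1)K(M+n)2^{-d}$.

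**Lemma D.3.** *Let $\omega$ be the sum, over all lists $L$, of the volume of $L\setminus S_0$. The computation above takes time $O((\omega+K)K\log(nK))$. Moreover, over the choice of $S_0$ and of the sample,*
$$\mathbb E\,\omega\le K\cdot\frac{n+m}{\epsilon k}\cdot\frac{\beta^\tau\,\mathrm{OPT}}n.$$

*Proof.* We draw buckets, quotas, colors and membership in $R$ when they are first needed, and store them in dictionaries. Building the lists takes $O(bd\,\omega+K)$ dictionary operations, and $bd\le K$. For each list we store the positions of its nodes and its first node in $S_0\cup R$. One decoding then handles one label per child, so it takes time $O(K\log(nK))$. At most $\omega+K$ nodes occur in the lists. This proves the time bound.

For the expectation we use the argument of Zhang (2026). Extend the colorings to all pairs, and build the same tree without any cutting. This uncut tree is independent of $S_0$. By induction from the root, each actual list $L$ is a prefix of the corresponding uncut list $\bar L=(u_1,\dots,u_j)$.

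Let $y_i$ be the fraction of the total volume in $\{u_1,\dots,u_i\}$. If $u_i\in L\setminus S_0$, then $S_0$ avoids $u_1,\dots,u_i$. Given $\bar L$, the expected volume of $L\setminus S_0$ is therefore at most
$$\sum_i\mathrm{vol}(u_i)(1-y_i)^\kappa\le(n+m)\int_0^{y_j}(1-y)^\kappa\,dy=\frac{n+m}{\kappa+1}\Pr[S^+\cap\bar L\ne\emptyset\mid\bar L].$$
Here $S^+$ consists of $\kappa+1$ fresh draws proportional to volume, and $\epsilon k\le\kappa+1\le k$.

If $S^+$ meets $\bar L$, then $S^+$ activates $r$ within $\tau$ steps when all quotas are 1. By Lemma D.1, this has probability at most $\mathbb E I^+(S^+)/n\le\beta^\tau\mathrm{OPT}/n$. Summing over the $K$ lists completes the proof. ∎

### D.3 Proof of Theorem 3.5

A trial draws $S_0$ and runs Algorithm 1 on $F(S)=\widetilde I(S_0\cup S)$ with budget $k'=k-\kappa$. It outputs the union of $S_0$ and the result. The tree of lists supplies both the pivots and the final count $Z$. We keep the weights $\exp(\epsilon c(v))$ in a binary tree, so each draw or update takes time $O(\log n)$.

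Suppose first that all pivot sets and counts are exact, and charge each sample the time bound of Lemma D.3. By submodularity, $F^*\ge(k'/k)\mathrm{OPT}\ge(1-\epsilon)\mathrm{OPT}$. So any $T\in[T^*,2T^*]$ satisfies $T\ge nk'\ell/(\epsilon^2F^*)$. Theorem 3.2 then gives expected influence at least $(1-1/e-4\epsilon)\mathrm{OPT}$. By Lemma D.3, the expected time of the trial is at most
$$O(n\log n)+T\Big(1+\frac{(n+m)\,\mathrm{OPT}}{kn}\Big)(\tau\ell/\epsilon)^{O(\tau)}=(n+m)(\tau\ell/\epsilon)^{O(\tau)}.$$
Lemma B.1 gives the required running time and a $(1-1/e-O(\epsilon))$-approximation for $\widetilde I$, with probability $1-\delta/2$.

The actual algorithm agrees with this exact one until the first decoding error. It uses $(n\ell/\epsilon)^{O(1)}$ samples, and each errs with probability at most $(n+1)K(M+n)2^{-\tau\ell}$. Since $\log K=O(\tau\log(\tau\ell/\epsilon))$, the total error probability is at most $\delta/2$ when the constant $C$ in $\ell$ is large enough. Lemma D.1 transfers the guarantee to $I$, and we rescale $\epsilon$. ∎

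## E Proof of the lower bound

### E.1 Activation functions that hide codewords

Let $\lambda\ge2$ be an integer. Call $C_1,\dots,C_N$ an *$(s,\lambda)$-code* if each set has size $s$ and any two share at most $\iota=s/(64\lambda^3)$ elements. Write $C_J=\bigcup_{j\in J}C_j$. For $B\subseteq[N]$, define
$$\psi(Q,J)=|Q\cup C_J|-(s-s/\lambda)|J|,\qquad g_B(Q)=\frac1s\min\Big\{s,\ \min_{J\subseteq B,\ |J|\le2\lambda}\psi(Q,J)\Big\}.$$
This is a variant of the construction of Balcan and Harvey (2018). We say that $Q$ *probes* $i$ if $|Q|\le3\lambda s$ and $|Q\cap C_i|>s/(2\lambda)$.

**Lemma E.1.** *For an $(s,\lambda)$-code, the following hold.*

1. *The function $g_B$ is monotone and submodular, and $0\le g_B(Q)\le|Q|/s$.*
2. *If $i\in B$, then $g_B(Q)\le1/\lambda+|Q\setminus C_i|/s$.*
3. *If $i\notin B$, then $g_B(Q)\ge|Q\cap C_i|/s$.*
4. *If $B'\subseteq B$ contains every member of $B$ that $Q$ probes, then $g_{B'}(Q)=g_B(Q)$.*
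5. *A set of size at most $4\lambda s$ meets fewer than $16\lambda^2$ codewords in more than $s/(2\lambda)$ elements each.*

*Proof.* For $|J|\le4\lambda$, the bound $|C_J|\ge s|J|-\iota|J|^2/2$ gives
$$\psi(Q,J)\ge\psi(\emptyset,J)\ge s|J|/(2\lambda).\tag{4}$$

(1) Monotonicity is clear. The two bounds follow from (4) and from the choice $J=\emptyset$. For submodularity, take $Q$ and $Q'$. If either has value 1, monotonicity suffices. Otherwise let $J$ and $J'$ be their minimizers. The function $\psi$ is jointly submodular in its two arguments, since it is a coverage function minus a modular function. So
$$\psi(Q,J)+\psi(Q',J')\ge\psi(Q\cup Q',J\cup J')+\psi(Q\cap Q',J\cap J').$$
The last term is at least $s\,g_B(Q\cap Q')$. The term before it is at least $s\,g_B(Q\cup Q')$: by definition if $|J\cup J'|\le2\lambda$, and by (4) otherwise.

(2) Take $J=\{i\}$.

(3) For admissible $J$, inequality (4) gives $\psi(C_i,J)\ge\psi(\emptyset,J)+s-\iota|J|\ge s$. So $g_B(C_i)=1$. By part 1, $g_B(Q)\ge g_B(C_i)-g_B(C_i\setminus Q)\ge|Q\cap C_i|/s$.

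(4) Clearly $g_{B'}\ge g_B$, so we may assume $g_B(Q)<1$. Let $J$ be an inclusion-minimal minimizer. From $s>\psi(Q,J)\ge|Q|-2\lambda s$ we get $|Q|\le3\lambda s$. For $j\in J$, the inequality $\psi(Q,J)<\psi(Q,J\setminus\{j\})$ says that $Q\cup C_{J\setminus\{j\}}$ covers more than $s/\lambda$ elements of $C_j$. Hence $|Q\cap C_j|>s/\lambda-2\lambda\iota\ge s/(2\lambda)$. So $Q$ probes every $j\in J$, and $J\subseteq B'$.

(5) A set meeting $16\lambda^2$ codewords in this way would have size at least $8\lambda s-\iota(16\lambda^2)^2/2=6\lambda s$. ∎

**Lemma E.2.** *A sequence of $o$ insertions and deletions, starting from the empty set, probes at most $48\lambda^3o/s$ distinct indices.*

*Proof.* If $o\le s/(2\lambda)$, nothing is probed. Otherwise split the sequence into $\lceil o/s\rceil\le3\lambda o/s$ blocks of at most $s$ operations. Within a block, consider the first set of size at most $3\lambda s$. Its union with all later sets of the block has size at most $4\lambda s$. Apply part 5 of Lemma E.1 to this union. ∎

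### E.2 The hard instances

**Parameters.** Put
$$\lambda=\lceil200\rho\rceil,\qquad p=128\lambda^3,\qquad\lambda'=\lambda p,\qquad p'=128(\lambda')^3.$$
Let $c=k$ in case (a) and $c=1$ in case (b). Let $N$ be the largest multiple of $pk/c$ with $6cN\le n$, and set
$$r=N/p,\qquad s=\lfloor m/(p'n)\rfloor,\qquad w=cN/k.$$
Take $\Lambda$ to be a sufficiently large power of $\lambda$. The hypotheses of the theorem then give
$$N\ge n/(12c),\qquad p's\le N,\qquad r\ge s\ge30p'\ln n,\qquad w\ge p.$$

**Codes.** A *random word* in $[s]\times[p']$ contains one independent uniform element from each row $\{j\}\times[p']$. By (1), two random words share more than $2s/p'$ elements with probability at most $n^{-10}$. So we can fix a public $(s,\lambda')$-code $C_1,\dots,C_N$ in $X=[s]\times[p']$.

Let $D_1,\dots,D_N$ be secret random words in $Y=[r]\times[p]$. By the same bound, they form an $(r,\lambda)$-code except with probability $n^{-8}$. We write $g^C$ and $g^D$ for the functions of Lemma E.1 defined by the two codes.

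**The network.** Each candidate $i\in[N]$ is secretly and independently *good* with probability $5/w$, and *bad* otherwise. There are six layers.

1. Entry nodes $e_1,\dots,e_N$ have no in-neighbors.
2. Node $u_i$ is activated by $e_i$ with probability $c/k$.
3. Node $x\in X$ is activated with certainty by each $u_i$ with $x\in C_i$.
4. Node $y\in Y$ has in-neighbors $X$ and function $1-\exp(-g^C_{B_y})$, where $B_y=\{i:y\notin D_i\}$.
5. Each of $\lambda$ gates has in-neighbors $Y$ and function $1-\exp(-g^D_B)$, where $B$ is the set of bad candidates.
6. Each gate activates $N/\lambda$ private sinks with certainty.

The instance consists of $c$ independent copies of this network, padded with isolated nodes. In case (b), only entry nodes are eligible. A copy has at most $6N$ nodes and $3p'sN$ edges, so the size limits are respected.

For $f=1-e^{-g}$ we have $f(u\mid Q)/(1-f(Q))=1-e^{-g(u\mid Q)}$. The instance is therefore a decreasing cascade model whenever the secret words form a code in every copy. We then call it *valid*. This holds with probability at least $1-n^{-7}$.

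**Lemma E.3.** *With probability at least $0.98$, the instance is valid and every $(1/\rho)$-approximate solution contains $e_i$ or $u_i$ for more than $k/\lambda$ good candidates.*

*Proof.* Assume that the instance is valid. Seeding $u_i$ activates exactly $C_i$ within $X$. By Lemma E.1, each $y\in D_i$ then becomes active with probability $1-1/e$. The expected number of other active nodes in $Y$ is at most $N/\lambda'=r/\lambda$.

If $i$ is good, part 3 of Lemma E.1 and the inequality $1-e^{-g}\ge(1-1/e)g$ show that each gate fires with probability at least $(1-1/e)^2>1/3$. So $I(u_i)\ge N/3$. If $i$ is bad, part 2 shows that each gate fires with probability at most $2/\lambda$. So $I(u_i)\le3+s+2r+2N/\lambda\le3N/\lambda$.

A single node of $X$ activates at most $N/s$ nodes of $Y$ in expectation, and each gate with probability at most $p/s\le1/\lambda$. A single node of $Y$ activates each gate with probability at most $1/r\le1/\lambda$. It follows that all nodes in layers 3 to 6 have influence at most $3N/\lambda$.

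Also, $I(e_i)\le1+(c/k)I(u_i)$ and $I(u_i)\le6N$. In both cases (a) and (b), an eligible node thus has influence at most $7w$ if it belongs to a good candidate, and at most $4w/\lambda$ otherwise. By subadditivity, a solution involving at most $k/\lambda$ good candidates has influence at most $18kw/\lambda$.

Divide the candidates into $k$ groups of size $w$. In case (a), take the copies as the groups. A group has no good candidate with probability at most $e^{-5}$. By Markov's inequality, except with probability $2e^{-5}<0.014$, at least $k/2$ groups have one. Seed one good entry node in each of these groups.

In case (a), the influence is at least $kN/6$. In case (b), some good $u_i$ becomes active with probability at least $1-e^{-1/2}>1/3$, so the influence is at least $N/9$. In both cases $\mathrm{OPT}\ge kw/9>\rho\cdot18kw/\lambda$. ∎

### E.3 Proof of Theorem 4.1

Fix the random bits of an algorithm that makes at most $o=nm/(\Lambda c)$ operations. We run it against an *ideal oracle*, which draws the secrets only as they are needed. The ideal oracle acts as follows in each copy.

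- When an operation at a node $y$ in row $j$ of $Y$ probes $i$ in the code $C$, it reveals the element of $D_i$ in row $j$. This determines whether $i\in B_y$. By part 4 of Lemma E.1, the true answer is then determined by revealed information, and the oracle returns it.
- Once more than $r/(4\lambda)$ rows of $D_i$ have been revealed, candidate $i$ becomes *open*. The oracle reveals all of $D_i$ and whether $i$ is good.
- It answers an operation at a gate by the defining formula, with $B$ replaced by the set of open bad candidates.

All other activation functions are public. Every answer depends only on revealed information. So at every moment, the unrevealed rows and the statuses of unopened candidates remain independent, with their original distributions.

**The ideal oracle is almost always truthful.** Consider an operation at a gate whose set $Q$ has size at most $3\lambda r$, and an unopened candidate $i$. The revealed rows contribute at most $r/(4\lambda)$ to $|Q\cap D_i|$. The other rows contribute a sum of independent Bernoulli variables with mean at most $3\lambda r/p\le r/(8\lambda)$. By (1), $Q$ probes $i$ with probability at most $e^{-r/(24\lambda)}\le n^{-10}$.

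There are at most $n^3$ operations and $n$ candidates. Except with probability $n^{-6}$, no operation at a gate probes an unopened candidate. On a valid instance, part 4 of Lemma E.1 then shows that the ideal run and the real run coincide.

**Few candidates are opened.** By Lemma E.2, operations in $Y$ directly reveal at most $48(\lambda')^3o/s$ rows. The number of open candidates is therefore at most
$$\frac{192\lambda(\lambda')^3\,o}{sr}\le\frac{\lambda^{O(1)}n}{\Lambda}\le\frac{kw}{100\lambda}.$$
Here we used $s\ge m/(2p'n)$, $r\ge n/(12cp)$, $kw=cN\ge n/12$, and the choice of $\Lambda$.

**Few good candidates are found.** At the end of the ideal run, reveal the status of each remaining candidate involved in the output. There are at most $k\le kw/(100\lambda)$ of them. In total, at most $kw/(50\lambda)$ statuses are revealed. Each is good with conditional probability $5/w$, so the expected number of good ones is at most $k/(10\lambda)$. By Markov's inequality, the output involves more than $k/\lambda$ good candidates with probability at most $1/10$.

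Together with Lemma E.3, this shows that the instance is valid and the algorithm succeeds with probability at most $0.12+n^{-6}$. The same bound holds after averaging over the algorithm's random bits. An algorithm that succeeds with probability $1/2$ on every valid instance would achieve at least $(1-n^{-7})/2$. This contradiction proves (a) and (b).

Finally, suppose that arbitrary value queries have unit cost. By part 5 of Lemma E.1, a query in $Y$ probes fewer than $16(\lambda')^2$ indices. So $n^2/(\Lambda c)$ queries open at most
$$\frac{64\lambda(\lambda')^2n^2}{\Lambda c\,r}\le\frac{kw}{100\lambda}$$
candidates. The rest of the proof is unchanged. ∎
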